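\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
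\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\Ms}{\overline{M}_{g,n}}
\newcommand{\Mprel}{\mathfrak{M}_{g,n}}
\newcommand{\HH}{K_\circ}
\newcommand{\HHl}{K_\dagger}
\newcommand{\lvir}[1]{[#1]^{\ell vir}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Tor}{\mathcal{T}\!or}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{A Closed Form of the Log Product Formula in quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the $K$-theoretic log Gromov-Witten classes of a product $V\times W$ of log smooth varieties as a finite sum, over stable graphs, of ordinary intersection products of classes attached to $V$ and to $W$ separately. The formula is integral, holds in every genus, and involves no choice of log blowup. It evaluates the log Gysin map in the product formula of Chou, Herr and Lee. The graphs carry weights, and the weighted classes of $V\times W$ obey a formula of the same kind. We also show that the classes of $V$ and $W$ on all log blowups of $\Ms$, or of any fixed root stack of it, do not determine the invariants of $V\times W$.
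\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper puts the log product formula of \cite{CHL} in closed form. We use \cite{Ogus} for log geometry, \cite{Qu} for virtual pullbacks in $K$-theory, and \cite{CHL} for log virtual structure sheaves.

Let $V,W$ be log smooth and quasiprojective, and let $2g-2+n>0$. Let $X$ and $Y$ be quasicompact open substacks of the stacks of $n$-marked genus $g$ log stable maps to $V$ and to $W$. For projective targets we take all maps with given curve class and contact orders, so that $X$ and $Y$ are proper \cite{GS,ACMW}. Let $M$ be the stack of log stable maps to $V\times W$ lying over $X\times Y$. It maps to the fs and the ordinary fiber products:
\[
M\overset{h}{\longrightarrow} Q:=X\times^\ell_{\Ms}Y\overset{\pi}{\longrightarrow} Z:=X\times_{\Ms}Y,\qquad h':=\pi\circ h.
\]
The evaluation and stabilization maps of $M$ factor through $Z$.

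Y.-C.~Chou, L.~Herr and Y.-P.~Lee prove that $h_*\lvir{M}=\Delta^\dagger\lvir{X\times Y}$, where $\Delta^\dagger$ is the log Gysin map of the diagonal of $\Ms$ \cite[Theorem 4.3]{CHL}. They show that the formula with the ordinary Gysin map $\Delta^!$ is false, and they identify the complexity of $\Delta^\dagger$ as what prevents computations. Indeed, $\Delta^\dagger$ is applied to the log stack $X\times Y$ as a whole. It is not given as a pairing between a class coming from $V$ and a class coming from $W$.

We find such a pairing. For a stable graph $\Gamma$ with edge weights $\alpha:E(\Gamma)\to(0,1]$, let $\overline M_{\Gamma,\alpha}=[\overline M_\Gamma/\Aut(\Gamma,\alpha)]$ be the corresponding smooth stack, finite over $\Ms$. We define a \emph{weighted virtual class}
\[
[X]_{\Gamma,\alpha}\in\HH(X\times_{\Ms}\overline M_{\Gamma,\alpha}).
\]
It is a localized and virtual form of $\sum_{S\subseteq E(\Gamma)}(-1)^{|S|}\OO(\fl{\sum_{e\notin S}\alpha_eD_e})$, where $D_e$ is the divisor along which the node $e$ persists. It does not depend on $W$, it is piecewise constant in $\alpha$, and it is $\lvir X$ when $\Gamma$ has no edges.

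\begin{theorem}[$=$ \ref{thm:product}(2)]\label{t:main}
In $\HH(Z)$, both $h'_*\lvir M$ and $\pi_*\Delta^\dagger\lvir{X\times Y}$ equal
\begin{equation}\label{e:main}
\sum_\Gamma\ \int_{(0,1)^{E(\Gamma)}/\Aut\Gamma}
\iota_*\Big(\LL_\Gamma\otimes\Delta_{\Gamma,\alpha}^!\big([X]_{\Gamma,\alpha}\boxtimes[Y]_{\Gamma,1-\alpha}\big)\Big)\,d\chi(\alpha).
\end{equation}
Here $\Delta^!_{\Gamma,\alpha}$ is the \emph{ordinary} Gysin map of the diagonal of $\overline M_{\Gamma,\alpha}$, the line bundle $\LL_\Gamma$ is the tensor product of the cotangent lines at both ends of all edges, and $\iota$ is the base change of $\overline M_{\Gamma,\alpha}\to\Ms$. The integral is with respect to the Euler characteristic: it is the finite sum of the values on the cells $\sigma$ of a rational hyperplane arrangement, with signs $(-1)^{\dim\sigma}$.
\end{theorem}

The graph without edges contributes $\Delta^!(\lvir X\boxtimes\lvir Y)$. The other graphs are therefore the exact error in the ordinary product formula.

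For projective $V$, $a\in K^\circ(V^n)$ and $\xi\in K^\circ(\overline M_{\Gamma,\alpha})$, put
\[
\langle a;\xi\rangle^V_{\Gamma,\alpha}:=\chi\big(ev^*a\otimes\xi\otimes[X]_{\Gamma,\alpha}\big).
\]
We drop the subscript when there are no edges; these are the usual log quantum $K$-invariants. Let $e_i,e^i$ be dual bases of $K^\circ(\overline M_{\Gamma,\alpha})_\QQ$ modulo the kernel of the pairing $\chi(u\otimes v)$.

\begin{corollary}\label{c:numbers}
If $V$ and $W$ are projective, then
\[
\langle a\boxtimes b;\xi\rangle^{V\times W}=\sum_\Gamma\int\sum_i\langle a;\xi\otimes\LL_\Gamma\otimes e_i\rangle^V_{\Gamma,\alpha}\ \langle b;e^i\rangle^W_{\Gamma,1-\alpha}\,d\chi(\alpha).
\]
\end{corollary}

To treat more factors, as for $(\PP^1)^k$, one needs the weighted classes of a product too. We obtain all of them.

\begin{theorem}[$=$ \ref{thm:product}(1)]\label{t:weighted}
For every weighted stable graph $(\Gamma,\gamma)$,
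\[
h_*[M]_{\Gamma,\gamma}=[Q]_{\Gamma,\gamma}.
\]
The pushforward of this class along $\pi$ is the explicit bilinear expression \eqref{e:general} in the weighted classes of $X$ and $Y$.
\end{theorem}

Without edges, the displayed equality is the formula of \cite{CHL} in $\HH(Q)$. The weighted classes also determine the classes on all log blowups of $\Ms$, that is, in $\HHl(\Ms)$, and they carry the same information as the classes on all root stacks $\sqrt[r]{\Ms}$ taken together (Corollary~\ref{cor:blowups}). One might hope for a product formula that uses only the classes of the factors in $\HHl(\Ms)$. There is none, even after extracting a root of fixed order.

\begin{theorem}[$=$ \ref{thm:counter}]\label{t:counter}
For each $r\ge1$ there are a toric surface $V$, discrete data with $(g,n)=(0,4)$, and $a\in K^\circ(V)^{\otimes4}$ such that the class of $a$ in $\HHl(\sqrt[r]{\overline M_{0,4}})$ is zero, while $\langle a\boxtimes a;1\rangle^{V\times V}=2r$.
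\end{theorem}

In Chow groups, the product formula in all genera is due to K.~Behrend \cite{Beh}. Y.-P.~Lee and F.~Qu allowed a log structure on one factor \cite{LQ}. For two log factors, Herr used the log Gysin map \cite{Herr}, while D.~Ranganathan passed to a log modification of $\Ms$ supplied by semistable reduction, which depends on the discrete data \cite{Ran}. S.~Molcho and Ranganathan push such products down one blowup at a time \cite{MR}. In $K$-theory, the closest work since \cite{CHL} is \cite{DR}, which proves a product formula for double ramification classes in the colimit over all log alterations of $\Ms$, following \cite{HPS}. As far as we know, a closed formula on the strata of $\Ms$ itself has not appeared before.

The main step is Theorem~\ref{thm:kunneth}, which concerns fs fiber products over any normal crossings pair. Several of its ingredients have antecedents. The rounded divisors form a parabolic sheaf \cite{BV}. The sum over strata is modeled on the semiorthogonal decompositions of \cite{SSTb}, and the principle that parabolic sheaves see log blowups appears in \cite{SSTa,Vai}. Euler integration entered toric $K$-theory with \cite{Mor}. Step~1 of our proof is a form of the cellular resolutions of toric diagonals and normalizations in \cite{BPS,HHL,BCSY}. Those resolutions live on an ambient space that has no global analogue over $\Ms$, because the boundary has monodromy. The new point is a filtration whose graded pieces are ordinary Tor sheaves on the strata, and these do descend.

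Section~\ref{s:weights} defines the weighted classes and Section~\ref{s:push} proves their birational invariance. Section~\ref{s:kunneth} proves Theorem~\ref{thm:kunneth}, which Section~\ref{s:product} applies to stable maps. Section~\ref{s:counter} treats insertions from log blowups of the target and proves Theorem~\ref{t:counter}. Apart from that example, we do not compute the weighted classes of individual targets.

\subsection{Conventions and Definitions}

Log structures are fs. Stacks are algebraic, quasiseparated and locally of finite type over $\CC$, and they are quasicompact whenever we take their $K$-theory. We write $\HH$ and $K^\circ$ for the Grothendieck groups of coherent sheaves and of vector bundles, and $\HHl$ for the limit of $\HH$ over log blowups. The symbol $\times$ is the ordinary fiber product and $\times^\ell$ the fs one, which is finite over it \cite[III.2.1]{Ogus}. Olsson's stacks of log structures are $\Log$ and $\Log B$. A map $T\to B$ is log smooth (log \'etale) exactly when $T\to\Log B$ is smooth (\'etale) \cite[Theorem 4.6]{Ols}. The \emph{interior} of a log smooth stack is the dense open where its log structure is trivial.

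A DM type map $f$ with a perfect obstruction theory has a virtual pullback $f^!$ on $\HH$, and so does each base change of $f$. Virtual pullbacks commute with flat pullback, with proper DM type pushforward and with each other, and they are functorial for compatible obstruction theories \cite[Propositions 2.4, 2.5, 2.11]{Qu}.

If a function $\phi$ with values in an abelian group is constant on each open cell of a finite polyhedral partition, then $\int\phi\,d\chi:=\sum_\sigma(-1)^{\dim\sigma}\phi(\sigma)$. Thus a closed interval has measure $1$, an open one $-1$, and a half-open one $0$.

\section{Weighted classes in $\HH$-theory}\label{s:weights}

Let $\cN\subseteq\Log$ be the smooth quasicompact open substack of locally free log structures of rank at most $d$. Here $d$ is fixed and large, and index sets $I$ have at most $d$ elements. Throughout, $B$ is a smooth quasicompact stack with a normal crossings divisor, so it has a strict smooth map to $\cN$.

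\begin{remark}[Frames]\label{rmk:descent}
The stacks $\cA^I=[\Aff^I/\GG_m^I]$ form a representable \'etale cover of $\cN$ \cite[\S5]{Ols}. For $T\to\cN$, write $T(I)=T\times_\cN\cA^I$, and let $D_i\subseteq T(I)$ be the pullback of the $i$th coordinate divisor. A point of $T(I)$ is a point of $T$ with a \emph{frame}: an injection into $I$ of the set of boundary branches through its image in $\cN$. An injection $I'\to I$ identifies $T(I')$ with the complement in $T(I)$ of the $D_i$, $i\notin I'$.

Near any point, all frames are induced from the one indexed by the branches at that point. So a quasicoherent sheaf on $T$ is the same as a family of sheaves on the $T(I)$, with transitive identifications along all injections $I'\to I$.
\end{remark}

\begin{definition}\label{def:strata}
Let $\omega$ be a finite multiset of labels. Define the finite unramified map $\cN_\omega\to\cN$ by declaring $\cN_\omega(I)$ to be the disjoint union of the substacks $\bigcap_{j\in J}D_j\subseteq\cA^I$, over all subsets $J\subseteq I$ and all labelings of $J$ whose multiset of labels is $\omega$. Put $T_\omega=T\times_\cN\cN_\omega$. A \emph{weight} is a finite multiset of numbers in $(0,1]$.
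\end{definition}

The stack $B_\omega$ is smooth. For $B=\Ms$ it parametrizes stable curves with a set of nodes labeled by $\omega$. In particular, for a weight $\alpha$ it is the disjoint union of the $\overline M_{\Gamma,w}$ over the isomorphism classes of weighted graphs $(\Gamma,w)$ whose multiset of weights is $\alpha$.

\begin{construction}\label{con:cube}
Suppose sheaves $F(z)$ increase with a real vector $z$, and let $J$ be a set of coordinates on which $z\ge0$. For $S\subseteq J$, let $z^S$ be $z$ with the coordinates in $S$ set to zero. Write $\partial_JF(z)$ for the total complex of the cube $S\mapsto F(z^S)$, with $F(z^S)\otimes\det\CC^S$ in homological degree $|S|$.

Let $\cX$ be a quasicompact log smooth stack with a log map to $\cN$. It is normal, and the $D_i\subseteq\cX(I)$ are effective Cartier divisors. For $x\in\RR^I$, let
\[
\OO_\cX\fl x:=\OO_{\cX(I)}\big(\fl{\textstyle\sum_i x_iD_i}\big)
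\]
be the sheaf of rational functions $\varphi$ with $\operatorname{div}\varphi+\sum x_iD_i\ge0$. The rounding is done along each prime divisor of $\cX(I)$.

Let $\alpha$ be a weight, and let $x\in[0,1]^I$ have support $J$ and nonzero entries $\alpha$. For $j\in J$, a local equation of $D_j$ multiplies $\OO_\cX\fl{x^S}$ into $\OO_\cX\fl{x^{S\cup\{j\}}}$, because $x_j\le1$. It therefore acts null-homotopically on $\partial_J\OO_\cX\fl x$, and the homology sheaves of this complex are coherent sheaves on $\bigcap_{j\in J}D_j$. By Remark~\ref{rmk:descent} they descend, as $(I,x)$ varies, to coherent sheaves $\cH_p(\cX,\alpha)$ on $\cX_\alpha$. Set
\[
[\cX]_\alpha:=\sum_p(-1)^p[\cH_p(\cX,\alpha)]\quad\in\HH(\cX_\alpha).
\]
The construction commutes with strict smooth pullback.
\end{construction}

\begin{definition}\label{def:weighted}
A quasicompact log stack $X$ is \emph{virtually log smooth} over $B$ if it comes with a strict DM type map $f:X\to\cX$, a perfect obstruction theory for $f$, and a log smooth map $\cX\to B$ with $\cX$ quasicompact. Its \emph{weighted virtual classes} are
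\[
[X]_\alpha:=f^![\cX]_\alpha\quad\in\HH(X_\alpha).
\]
For $B=\Ms$, we write $[X]_{\Gamma,\alpha}$ for the components of these classes.
\end{definition}

By functoriality, these classes do not change if $f$ is composed with a strict \'etale map $\cX\to\cX'$ over $B$. For log stable maps we take $\cX$ open in $\Log\Mprel$, with the usual obstruction theory. This is allowed because stabilization $\Mprel\to\Ms$ is log smooth \cite[Remark 4.2]{CHL}. Then $[X]_\emptyset=\lvir X$ by definition.

\begin{remark}\label{rmk:cells}
Let $N\ge1$ bound the multiplicities of the divisors $\sum_iD_i$ on the $\cX(I)$. The \emph{$N$-arrangement} consists of the hyperplanes $\sum n_ix_i=n_0$ with $n_0$ and all $n_i$ integers in $[-N,N]$. Every $\OO_\cX\fl{x^S}$ is constant on each of its cells in $[0,1]^I$. The arrangement contains the hyperplanes $x_i=x_j$, so a permutation of coordinates that preserves a cell fixes it pointwise. Hence $X_\alpha$ and $[X]_\alpha$ are constant along cells, and there are only finitely many weighted classes.
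\end{remark}

Let $S$ be a smooth stack and let $T,T'$ be $S$-stacks. The diagonal of $S$ is representable and l.c.i. Write $u\cdot_Su':=\Delta_S^!(u\boxtimes u')\in\HH(T\times_ST')$.

\begin{lemma}\label{lem:tor}
For coherent sheaves, $[F]\cdot_S[F']=\sum_i(-1)^i[\Tor_i^S(F,F')]$. This product commutes with virtual pullback and with proper DM type pushforward in each variable.
\end{lemma}

\begin{proof}
The operation $c_F=\sum(-1)^i\Tor^S_i(F,-)$ commutes with flat pullback and with pushforward along closed immersions. It also commutes with the Gysin map to a fiber of a morphism to $\PP^1$. Indeed, for a sheaf on the fiber both composites vanish, and for a sheaf with no torsion along the fiber this is the long exact sequence of Tor. A virtual pullback is built from these three operations and the inverse of flat pullback to a vector bundle stack. So it commutes with $c_F$; compare \cite[Remark 2.7]{Qu}.

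Apply this to $F\boxtimes F'$ over $S\times S$:
\[
\Delta_S^![F\boxtimes F']=\Delta_S^!\,c_{F\boxtimes F'}[\OO_{S\times S}]=c_{F\boxtimes F'}[\OO_S]=c_F[F'].
\]
This proves the formula and the claim on virtual pullbacks. Both $\boxtimes$ and $\Delta_S^!$ commute with pushforward.
\end{proof}

\section{A Pushforward Theorem with weights}\label{s:push}

We use Hironaka's theorem in the following form \cite[Proposition 2.3]{CHL}: a proper birational DM type map $\nu$ between log smooth stacks over $\CC$ satisfies $R\nu_*\OO=\OO$.

\begin{proposition}\label{prop:push}
Let $\nu:\cX'\to\cX$ be a proper birational DM type log map of quasicompact log smooth stacks over $\cN$. Then $\nu_*[\cX']_\alpha=[\cX]_\alpha$ for every weight $\alpha$.
\end{proposition}

\begin{proof}
We first show that the natural map $\OO_\cX\fl x\to R\nu_*\OO_{\cX'}\fl x$ is an isomorphism. Increasing $x$ slightly changes neither sheaf, so assume $rx\in\ZZ^I$ for some $r\ge1$. The claim is local, so assume $\cX(I)\to\cA^I$ lifts to $\Aff^I$. Take the fs pullback along the $r$th power map of $\Aff^I$. This gives finite covers $p:\cX_r\to\cX(I)$ and $p':\cX'_r\to\cX'(I)$, which are $\mu_r^I$-torsors over the interiors. Both covers are log smooth, and the induced map $\nu_r$ between them is proper and birational.

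The divisor $\sum x_iD_i$ pulls back to a Cartier divisor $D$ on $\cX_r$. A $\QQ$-Cartier divisor is effective exactly when its pullback to a normal finite cover is. Hence $\OO_\cX\fl x$ and $\OO_{\cX'}\fl x$ are the $\mu_r^I$-invariant parts of $p_*\OO(D)$ and $p'_*\nu_r^*\OO(D)$. The claim follows from Hironaka's theorem for $\nu_r$ and the projection formula.

Consequently $R\nu_*\partial_J\OO_{\cX'}\fl x=\partial_J\OO_\cX\fl x$. The hypercohomology spectral sequences are compatible with change of frame. They descend to a bounded spectral sequence $R^q\nu_*\cH_p(\cX',\alpha)\Rightarrow\cH_{p-q}(\cX,\alpha)$ of coherent sheaves on $\cX_\alpha$. Take alternating sums.
\end{proof}

\section{A K\"unneth Formula for fs fiber products}\label{s:kunneth}

Let $f:X\to\cX$ and $f':Y\to\cY$ be virtually log smooth over $B$. Then so is $Q=X\times_B^\ell Y$, through the base change $Q\to\cX\times_B^\ell\cY$ of $f\times f'$. Let $\pi:Q\to Z=X\times_BY$ be the natural finite map.

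\begin{definition}
For $c\in[0,1]$, define $R(c)\subseteq(0,1]^2$ by
\[
R(0)=\{x+y=1\},\qquad R(c)=\{x+y\in(0,c]\cup(1,1+c]\}\quad\text{if }c>0.
\]
For a weight $\gamma$, let $\Sigma_\gamma$ be the space of multisets $\omega$ of at most $d$ triples $(\alpha_e,\beta_e,c_e)$, such that $(\alpha_e,\beta_e)\in R(c_e)$ and the nonzero $c_e$ form $\gamma$.

Forgetting labels gives finite \'etale maps $B_\omega\to B_\alpha$ and $B_\omega\to B_\beta$, along which we pull back classes without further notation. It also gives a finite map $\iota:B_\omega\to B_\gamma$. Let $\LL_\omega$ be the tensor product of the conormal lines $\OO(-D_e)|_{B_\omega}$ over those $e$ with $\alpha_e+\beta_e>c_e$.
\end{definition}

\begin{theorem}\label{thm:kunneth}
For every weight $\gamma$,
\begin{equation}\label{e:general}
\pi_*[Q]_\gamma=\int_{\Sigma_\gamma}\iota_*\big(\LL_\omega\otimes([X]_\alpha\cdot_{B_\omega}[Y]_\beta)\big)\,d\chi(\omega)\quad\in\HH(Z_\gamma).
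\end{equation}
\end{theorem}

To define the integral, take $N$ as in Remark~\ref{rmk:cells} for both $\cX$ and $\cY$. Cut each $\prod_eR(c_e)$ into \emph{cells} by the $N$-arrangement in $\alpha$, the $N$-arrangement in $\beta$, and the hyperplanes $\alpha_e+\beta_e\in\{c_e,1,1+c_e\}$. A permutation preserving $c$ and a cell fixes the cell pointwise. So isomorphism classes of cells partition $\Sigma_\gamma$, and the integrand is constant on each. For $\gamma=\emptyset$ we integrate over all weights $\alpha$ with entries in $(0,1)$, and $\beta=1-\alpha$.

\begin{remark}
Two examples show what the correction terms do. Let $X,Y$ be the covers of $B=\Aff^1$ given by the $k$th and $l$th power maps. The correction is the class of the origin times
\[
\int_{(0,1)}\fl{k\alpha}\fl{l(1-\alpha)}\,d\chi=\#\{i,j\ge1: i/k+j/l\le1\}.
\]
This is the $\delta$-invariant of the curve $Z=\{s^k=t^l\}$, whose normalization is $Q$.

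Next let $X,Y$ be two general lines through the origin of $B=\Aff^2$, with divisorial log structure at the origin. Then $Q$ is empty and $Z$ is a point. The only correction is the measure $-1$ of the open segment $\alpha_1+\alpha_2=1$, and it cancels the point.
\end{remark}

The proof uses two constructions. In both, $\cX$ and $\cY$ are quasicompact and log smooth over $\cN$, $\cZ=\cX\times_\cN\cY$, and $\cQ=\cX\times^\ell_\cN\cY$.

\begin{construction}[Systems]\label{con:systems}
Consider pairs $(I,c)$ with $c\in[0,1]^I$ having nonzero entries $\gamma$. On $\cX(I)\times\cY(I)$, let $\cK$ be the sheaf of functions with arbitrary poles outside the interior. For $z=(x,y)\in(\RR^2)^I$ put
\[
\cG(z)=\OO_\cX\fl x\boxtimes\OO_\cY\fl y\subseteq\cK,\qquad \cR^J=\bigoplus_{v\in\ZZ^J}\cG(v,-v)\quad(J\subseteq I).
\]
Note that $\cG(z+w)=\cG(z)\otimes\cG(w)$ for integral $w$. If $s_i,t_i$ are local equations of $D_i$ on the two factors, the algebra $\cR^I$ is locally $\OO[u_i^{\pm1}]$, where $u_i$ is $t_i/s_i$ placed in the degree given by the $i$th basis vector. Its spectrum parametrizes isomorphisms between the two pullbacks of each $\OO(D_i)$. The ideal
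\[
\cI=(t_i-s_iu_i: i\in I)+(s_i:c_i>0)
\]
cuts out the piece of $\cZ_\gamma(I)$ indexed by $c$.

Let $I'\to I$ be an injection whose image contains $\supp c$. On the open substack $\cX(I')\times\cY(I')$, the sheaf $\cG(z)$ depends only on $z|_{I'}$. There we get a surjection $\cR^I\to\cR^{I'}$ carrying $\cI$ onto $\cI$.

A \emph{system} is a family of quasicoherent $\cR^I$-modules $F_{I,c}$ with transitive $\cR^I$-linear transition maps $F_{I,c}|_{\cX(I')\times\cY(I')}\to F_{I',c|_{I'}}$ for all such injections. Systems form an abelian category. Call a system \emph{finite} if its modules are coherent over $\cR^I$ and killed by a power of $\cI$, and its transition maps are isomorphisms. Finite systems are closed under kernels, cokernels and extensions. By Remark~\ref{rmk:descent}, those killed by $\cI$ are the coherent sheaves on $\cZ_\gamma$. D\'evissage along the $\cI$-adic filtration then identifies the Grothendieck group of finite systems with $\HH(\cZ_\gamma)$.

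Thus a bounded complex of systems $C$ with finite homology has a class $\chi(C)\in\HH(\cZ_\gamma)$. If the graded pieces of a finite filtration of $C$ have finite homology, then so does $C$, and $\chi(C)$ is the sum of their classes.
\end{construction}

\begin{construction}[Chains]\label{con:chains}
For a closed polyhedral set $A\subseteq(\RR^2)^I$, let $C(A)$ be its complex of polyhedral chains. These are finite $\CC$-linear combinations of oriented compact convex polytopes in $A$, up to subdivision and change of orientation. The complex computes $H_*(A)$, is functorial for affine maps, and takes finite unions and intersections to sums and intersections. For $L=A\setminus A'$ with $A'\subseteq A$ closed polyhedral, $C(L):=C(A)/C(A')$ therefore depends only on $L$. It computes $H_*(A,A')$. Define
\[
C(A;\cG)=\sum_{\sigma\subseteq A}\sigma\otimes\bigcap_{z\in\sigma}\cG(z)\ \subseteq\ C(A)\otimes\cK,\qquad C(L;\cG)=C(A;\cG)/C(A';\cG),
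\]
where $\sigma$ runs over oriented polytopes. The intersections involve finitely many distinct sheaves, so this commutes with smooth pullback.

Smooth-locally, $\cX(I)$ and $\cY(I)$ are strict and smooth over toric varieties $\Spec\CC[P]$ and $\Spec\CC[P']$, with $D_i$ defined by monomials $\ell_i\in P$ and $\ell_i'\in P'$. On the product of these toric varieties everything is graded by monomials $m$. The set
\[
U_m=\{z: m\in\cG(z)\}=\big\{(x,y): m+\big(\textstyle\sum x_i\ell_i,\sum y_i\ell'_i\big)\in\RR_{\ge0}(P\oplus P')\big\}
\]
is a closed convex polyhedron, \emph{stable under increasing any coordinate}. The degree $m$ part of $C(L;\cG)$ is $C(L\cap U_m)$. We check all exactness statements in this way. For instance, a closed polyhedral subset $L'\subseteq L$ gives an exact sequence
\begin{equation}\label{e:ses}
0\to C(L';\cG)\to C(L;\cG)\to C(L\setminus L';\cG)\to0.
\end{equation}
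The same applies to $\cG^S(z):=\cG(z^S)$ for a set $S$ of coordinates, with $U_m^S=\{z:z^S\in U_m\}$ in place of $U_m$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:kunneth}]
\textbf{Step 0: Reduction to $B=\cN$, $X=\cX$, $Y=\cY$.}
Choose a quasicompact open $\cU\subseteq\Log\cN$ containing the image of $\cY$. Since $\cY\to B$ is log smooth, the strict map $\cY\to B\times_\cN\cU\subseteq\Log B$ is smooth. So is its base change $\cX\times_B\cY\to\cX\times_\cN\cU$. Pullback along this map respects the fs fiber products, the weighted classes and the Tor sheaves of Lemma~\ref{lem:tor}. It turns \eqref{e:general} for $\cX,\cU$ over $\cN$ into \eqref{e:general} for $\cX,\cY$ over $B$. Applying $(f\times f')^!=f^!f'^!$ and Lemma~\ref{lem:tor} then gives \eqref{e:general} for $X,Y$.

\medskip
\textbf{Step 1: A resolution.}
Put $H_b=\{x+y\le b\}\subseteq\RR^2$. On a toric chart, $\cQ(I)$ is the fs locus where $\ell_i$ and $\ell_i'$ agree in the characteristic monoid. It is the affine toric variety with the same torus as $\Spec\CC[P\oplus P']$ and with cone of monomials
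\[
\RR_{\ge0}(P\oplus P')+\textstyle\sum_i\RR\cdot(\ell_i,-\ell_i').
\]
So for $b\in\RR^I$, a monomial $m$ lies in $\pi_*\OO_\cQ\fl b\subseteq\cK$ exactly when $U_m$ meets $\prod_iH_{b_i}$. This intersection is convex, hence empty or contractible. Therefore the augmentation
\begin{equation}\label{e:aug}
C\big(\textstyle\prod_iH_{b_i};\cG\big)\to\pi_*\OO_\cQ\fl b
\end{equation}
is a quasi-isomorphism. It is $\cR^I$-linear if $\cG(v,-v)$ acts by multiplying coefficients and translating chains by $(v,-v)$.

Set $L_i=H_0$ if $c_i=0$, and $L_i=H_{c_i}\setminus H_0$ if $c_i>0$. Then $C:=C(\prod_iL_i;\cG)$ is a complex of systems, with transition maps given by projecting chains. Form the total complex of \eqref{e:aug} over the cube $b=c^S$, $S\subseteq\supp c$. Its source maps quasi-isomorphically to $C$ by \eqref{e:ses}. Its target is $\pi_*\partial_{\supp c}\OO_\cQ\fl c$. As $\pi$ is finite, $C$ has finite homology and
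\[
\chi(C)=\pi_*[\cQ]_\gamma.
\]

\medskip
\textbf{Step 2: Cutting into unit squares.}
Let $\Lambda=\{\lceil x\rceil+\lceil y\rceil\le0\}\subseteq H_0$ be the region under a staircase. Define a closed subset $L_i'\subseteq L_i$ to be $\Lambda$ if $c_i=0$, and $L_i\cap\{\lceil x\rceil+\lceil y\rceil\le1\}$ if $c_i>0$. Write
\[
T(a,b)=\{(x,y)\in(0,1]^2:a<x+y\le b\}.
\]
Apart from $\Lambda$, each of the sets $L_i'$ and $L_i\setminus L_i'$ is a topological disjoint union of the translates $T_i+(v,-v-\epsilon_i)$, $v\in\ZZ$, of a single region $T_i$:
\[
\begin{array}{c|c|c|c}
 &\text{set}&T_i&\epsilon_i\\\hline
c_i=0&L_i\setminus L_i'&T(0,1)&1\\
c_i>0&L_i'&T(1,1+c_i)&1\\
c_i>0&L_i\setminus L_i'&T(0,c_i)&0
\end{array}
\]
Filter $\prod L_i$ by the closed subsets on which at most $k$ of the components lie outside $L'_i$. Translations and projections preserve this filtration. By \eqref{e:ses}, the associated graded of $C$ is the direct sum of the complexes
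\begin{equation}\label{e:graded}
\cR^J\otimes\cG(0,-\epsilon)\otimes C\big(\textstyle\prod_{j\in J}T_j\times\Lambda^{I\setminus J};\cG\big).
\end{equation}
The sum is over all $J$ with $\supp c\subseteq J\subseteq I$ and all choices of an applicable row of the table for each $j\in J$. We extend $\epsilon$ by zero outside $J$. The transition map to $I'$ is zero on \eqref{e:graded} if $J\not\subseteq I'$, since projection then lowers the filtration. Otherwise it is induced by projection. The complexes below are made into systems by the same rule.

\medskip
\textbf{Step 3: Passing to differences.}
Let $\partial\cG$ be the cube complex of Construction~\ref{con:cube} for the coordinates $x_j,y_j$, $j\in J$. Thus $C(-;\partial\cG)$ is the total complex of the $C(-;\cG^S)$. We claim that the inclusion $\cG\to\partial\cG$ induces a quasi-isomorphism on \eqref{e:graded}.

It suffices to show that the term with $S\ne\emptyset$ is acyclic. Say $x_j\in S$. Write $T_j=T(a,b)=A\setminus A'$, where
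\[
A=[0,1]^2\cap H_b,\qquad A'=A\cap(H_a\cup\{xy=0\}).
\]
Scaling $x_j$ down to zero preserves $A$, $A'$ and $U^S_m$, and it moves $A$ into $A'$. So the relative homology vanishes in each degree $m$. The case $y_j\in S$ is symmetric.

With coefficients in $\partial\cG$, we may next replace $T_j=T(0,1)$ by its closed subset $R(0)$ whenever $c_j=0$. By \eqref{e:ses}, we must see that a product with $j$th factor $\{x,y>0,\ x+y<1\}$ is acyclic. A product whose $j$th factor lies in $\{x=0\}$ or in $\{y=0\}$ is acyclic, because there $\partial\cG$ is the cone of an identity map. So we may use the factor $\{x,y\ge0,\ x+y<1\}$ instead. This is a closed triangle minus its hypotenuse. Raising $y_j$ to $1-x_j$ retracts the triangle onto the hypotenuse and preserves every $U^S_m$, which gives the vanishing.

Call the resulting product over $J$ the \emph{region} $R$. As the rows vary, the regions partition $\prod_{j\in J}R(c_j)$, and $\epsilon_j=1$ exactly where $x_j+y_j>c_j$.

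\medskip
\textbf{Step 4: The staircase is a Koszul complex.}
The set $\Lambda$ is the union of the quadrants $O_v=\{x\le v,\ y\le-v\}$, and $O_{v+1}$ meets $\bigcup_{v'\le v}O_{v'}$ in $O_v\cap O_{v+1}$. Hence the Mayer-Vietoris sequence
\[
0\to\bigoplus_vC(O_v\cap O_{v+1})\to\bigoplus_vC(O_v)\to C(\Lambda)\to0
\]
is exact. It stays exact after multiplying by the other factors and intersecting with $U_m^S$. Resolve each factor $\Lambda$ in this way. A transition map forgetting that factor is defined to be zero on the left term and projection on the middle term.

The quadrants $O_v$ and $O_v\cap O_{v+1}$ retract onto their corners $(v,-v)$ and $(v,-v-1)$ by increasing coordinates. These retractions preserve $U_m^S$, so the inclusion of the corners is a quasi-isomorphism. In the $i$th factor we are left with
\[
\bigoplus_v\cG(v,-v-1)\to\bigoplus_v\cG(v,-v),
\]
the difference of the two inclusions. This is the Koszul complex of $t_i-s_iu_i$. Let $\cP_J$ be the Koszul complex over $\cR^I$ of the $t_i-s_iu_i$ with $i\notin J$. We have connected the sum of the complexes \eqref{e:graded}, by quasi-isomorphisms of complexes of systems, to the sum of the complexes
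\[
\cP_J\otimes\cG(0,-\epsilon)\otimes C(R;\partial\cG).
\]
Here the coordinates outside $J$ are zero on $R$.

\medskip
\textbf{Step 5: Cells.}
Filter each $R$ by the dimension of its cells. On a cell $\sigma$ containing the point $(\alpha,\beta)$, the coefficients are the constant complex $\partial_J\OO_\cX\fl\alpha\boxtimes\partial_J\OO_\cY\fl\beta$. The complex $C(\sigma)$ is quasi-isomorphic to its top cycles, the orientation line in degree $\dim\sigma$. Automorphisms fix a cell pointwise, so we can choose orientations and points $(\alpha,\beta)$ compatibly across each isomorphism class of cells. Let $\omega\in\Sigma_\gamma$ be the point chosen for one such class. The cells in this class then correspond to the labelings by $\omega$ of subsets $J\subseteq I$ that are compatible with $c$. These index the pieces of $\cZ_\omega(I)$ over the piece $c$ of $\cZ_\gamma(I)$.

Finally, filter the two cube complexes by their canonical truncations. External products are exact and $\cP_J$ has flat terms. So the graded pieces are quasi-isomorphic to
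\begin{equation}\label{e:last}
\cP_J\otimes\cG(0,-\epsilon)\otimes\big(\cH_p(\cX,\alpha)\boxtimes\cH_q(\cY,\beta)\big)[p+q+\dim\sigma].
\end{equation}
The sheaves $\cH_p,\cH_q$ live over $S_J=\bigcap_{j\in J}D_j=B\GG_m^J\times\cA^{I\setminus J}$, which is \'etale over $\cN_\omega$. The algebra $\cR^I$ and the complex $\cP_J$ are pulled back from $\cA^I\times\cA^I$. The diagonal of $S_J$ is the regular embedding in the torsor $\Spec\cR^I|_{S_J\times S_J}$ with equations $t_i-s_iu_i$, $i\notin J$, followed by the projection. Hence, up to the shift, the homology of \eqref{e:last} is the pullback of
\[
\LL_\omega\otimes\Tor_*^{\cN_\omega}\big(\cH_p(\cX,\alpha),\cH_q(\cY,\beta)\big).
\]
If $J\subseteq I'$, the transition map comes from a map of flat resolutions of the diagonal lifting the identity. It is therefore the canonical identification of Tor sheaves. If $J\not\subseteq I'$, then \eqref{e:last} vanishes on $\cX(I')\times\cY(I')$.

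So the sum of \eqref{e:last} over our isomorphism class has finite homology, namely $\iota_*$ of the displayed sheaves. Summing over $p,q$ and using Lemma~\ref{lem:tor}, the class contributes
\[
(-1)^{\dim\sigma}\iota_*\big(\LL_\omega\otimes([\cX]_\alpha\cdot_{\cN_\omega}[\cY]_\beta)\big)
\]
to $\chi(C)$. Adding the contributions and comparing with Step~1 gives \eqref{e:general}.
\end{proof}

Suppose now that $p:X\to B$ is proper of DM type and $a\in K^\circ(X)$. Put $I_\alpha(a)=p_*(a\otimes[X]_\alpha)\in\HH(B_\alpha)$. For a composite $\widetilde B\to B$ of log blowups and root stacks, let $I_{\widetilde B}(a)\in\HH(\widetilde B)$ be the pushforward of $a\otimes\lvir{X\times_B^\ell\widetilde B}$. As $\widetilde B$ runs over log blowups, these form the \emph{class of $a$} in $\HHl(B)$.

\begin{corollary}\label{cor:blowups}
The weighted classes determine the classes on every $\widetilde B$:
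\begin{equation}\label{e:blowup}
I_{\widetilde B}(a)=\int_{\Sigma_\emptyset}\iota_*\big(\LL_\omega\otimes(I_\alpha(a)\cdot_{B_\alpha}[\widetilde B]_{1-\alpha})\big)\,d\chi.
\end{equation}
Conversely, the classes on the root stacks $\sqrt[r]B$, $r\ge1$, determine the weighted classes.
\end{corollary}

\begin{proof}
For \eqref{e:blowup}, take $Y=\cY=\widetilde B$ and $\gamma=\emptyset$ in Theorem~\ref{thm:kunneth}, tensor with $a$, and push forward.

For the converse, Remark~\ref{rmk:cells} lets us assume that $r\alpha$ is integral. Let $\rho:\widetilde B\to B$ be the $r$th root stack, which is smooth, and put $\widetilde\cX=\cX\times^\ell_B\widetilde B$. The cube complex of $\widetilde B$ is a Koszul resolution of its $\cH_0$ by vector bundles, and it pulls back to the cube complex of $\widetilde\cX$. Thus $[\widetilde\cX]_\alpha=[\OO_{\widetilde\cX}]\cdot_{\widetilde B}[\widetilde B]_\alpha$. Proposition~\ref{prop:push} and Lemma~\ref{lem:tor} now give $I_\alpha(a)=\rho_*(I_{\widetilde B}(a)\cdot_{\widetilde B}[\widetilde B]_\alpha)$.
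\end{proof}

\section{The Closed Product Formula}\label{s:product}

Return to the notation of the introduction, with $B=\Ms$. Let $\mathfrak D$ be Behrend's stack of pairs of partial stabilizations $C'\leftarrow C\to C''$ such that $C\to C'\times C''$ is stable. We use the following facts from \cite[\S4]{CHL}, which rest on \cite{Beh,Herr}. The square
\[
\begin{tikzcd}
M\ar[r,"h"]\ar[d]&Q\ar[d]\\
\mathfrak D\ar[r,"\nu"]&Q':=\Mprel\times^\ell_{\Ms}\Mprel
\end{tikzcd}
\]
is an fs pullback. The map $\nu$ is proper, birational and of DM type, and $Q'$ is log smooth. The map $\mathfrak D\to\Mprel$ remembering $C$ is log \'etale. The obstruction theory of $M$ is the one pulled back from $X\times Y$. Finally, $\Delta^\dagger\lvir{X\times Y}=\lvir{Q/Q'}$.

\begin{theorem}[``The closed product formula'']\label{thm:product}\leavevmode
\begin{enumerate}
\item For every weight $\gamma$ we have $h_*[M]_\gamma=[Q]_\gamma$ in $\HH(Q_\gamma)$, and $h'_*[M]_\gamma$ is the right side of \eqref{e:general}.
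\item The classes $h'_*\lvir M$ and $\pi_*\Delta^\dagger\lvir{X\times Y}$ both equal \eqref{e:main}.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose quasicompact opens $\cX,\cY\subseteq\Log\Mprel$ containing the images of $X,Y$. Then $\cQ=\cX\times^\ell_B\cY$ is log \'etale over $Q'$. Put $\cD=\mathfrak D\times^\ell_{Q'}\cQ$. Since $Q\to\cQ$ is strict, $M$ is the ordinary fiber product $Q\times_\cQ\cD$. The map $\cD\to\Mprel$ remembering $C$ is log \'etale, so $\cD\to\Log\Mprel$ is strict \'etale. The curves $C,C',C''$ have the same stabilization. Hence $M\to\cD$ computes the weighted classes of $M$:
\[
[M]_\gamma=(f\times f')^![\cD]_\gamma,\qquad [Q]_\gamma=(f\times f')^![\cQ]_\gamma.
\]

The map $\cD\to\cQ$ is proper, being finite over a base change of $\nu$. It is birational: both stacks are log smooth, and $\nu$ is an isomorphism over the interior of $Q'$, where $C=C'=C''$ is smooth. Proposition~\ref{prop:push} and the compatibility of virtual pullback with pushforward give $h_*[M]_\gamma=[Q]_\gamma$. Theorem~\ref{thm:kunneth} completes (1).

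For (2), take $\gamma=\emptyset$. We have $[Q]_\emptyset=\lvir{Q/Q'}$ because $\cQ\to\Log Q'$ is \'etale. For $\omega\in\Sigma_\emptyset$, the components of $B_\omega=B_\alpha$ are indexed by the fiber over $\alpha$ of the finite-to-one map
\[
\bigsqcup_\Gamma(0,1)^{E(\Gamma)}/\Aut\Gamma\to\Sigma_\emptyset,
\]
which carries cells homeomorphically to cells. The conormal line of an edge is the product of its two cotangent lines, so $\LL_\omega$ restricts to $\LL_\Gamma$. Thus \eqref{e:general} becomes \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:numbers}]
The stack $S=\overline M_{\Gamma,\alpha}$ is a smooth proper DM quotient stack with projective coarse space. So $\HH(S)=K^\circ(S)$, and $\cdot_S$ is the tensor product. By Riemann-Roch \cite{Toen}, the pairing $\chi(u\otimes v)$ factors through the cohomology of the inertia stack. It therefore has finite rank, and
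\[
\chi(u\otimes v)=\sum_i\chi(u\otimes e_i)\,\chi(e^i\otimes v).
\]
Tensor \eqref{e:main} with the insertions, push each term forward to $S$ by Lemma~\ref{lem:tor}, and apply this identity.
\end{proof}

\begin{remark}
If $W$ has trivial log structure, we can take $\cY$ open in $\Mprel$. The divisor $\sum D_i$ is then reduced, so $\OO_\cY\fl y=\OO_\cY$ for $y\in[0,1)^I$. All terms of \eqref{e:main} with an edge vanish, and we recover the $K$-theoretic form of the theorem of \cite{LQ}.
\end{remark}

\section{A Variant and a Counterexample}\label{s:counter}

A class on a log blowup of $V\times W$ need not be a sum of external products. Such insertions can be reached by also weighting the boundary of the target. Let $V,W$ be projective, and let $X\to S$ and $Y\to T$ be log maps to smooth projective varieties with normal crossings divisors. If $V$ and $W$ are themselves such pairs, the evaluation maps at markings of contact order zero are examples.

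The stack $\Log(\Mprel\times\cN)$ is \'etale over $\Log\Mprel$. Using $X\to S\to\cN$, we may take $\cX$ open in it, and then $X$ is virtually log smooth over $\Ms\times\cN$. Its weighted classes push forward to the strata of $\Ms\times S$. The same holds for $Y$ and for $M$.

\begin{corollary}
The weighted classes of $X$ on $\Ms\times S$ and of $Y$ on $\Ms\times T$ determine those of $M$ on $\Ms\times S\times T$. They also determine the pushforward of $\lvir M$ to $\HHl(\Ms\times S\times T)$.
\end{corollary}

\begin{proof}
Put $B=\Ms\times\cN\times\cN$. The stacks $X\times\cN$ and $\cN\times Y$ are virtually log smooth over $B$, and their two fiber products are again $Z$ and $Q$. The proof of Theorem~\ref{thm:product}(1) applies unchanged over this base. The weighted classes of $X\times\cN$ are the external products $[X]_{\alpha'}\boxtimes[\cN]_{\alpha''}$, and likewise for $\cN\times Y$. Pushing \eqref{e:general} forward along $X\to\Ms\times S$ and $Y\to\Ms\times T$ gives the first claim.

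For the second, apply Theorem~\ref{thm:kunneth} to $M$ and a log blowup of $B$, as in \eqref{e:blowup}. This suffices because $\Ms\times S\times T\to B$ is strict, so every log blowup of the source is refined by one pulled back from $B$ \cite[Lemma 3.6]{CHL}.
\end{proof}

\subsection{No bounded root order suffices}

Let $B=\overline M_{0,4}=\PP^1$, with markings $(p_1,p_2,p_3,p_4)=(1,t,0,\infty)$ and boundary $t=0,1,\infty$. The log structure of $\sqrt[r]B$ has rank at most one. So it has no nontrivial log blowups, and $\HHl(\sqrt[r]B)=\HH(\sqrt[r]B)$.

\begin{theorem}\label{thm:counter}
For each $r\ge1$ there are a smooth projective toric surface $V$, discrete data, and $a\in K^\circ(V)^{\otimes4}$ with
\[
I_{\sqrt[r]B}(ev^*a)=0,\qquad\langle a\boxtimes a;1\rangle^{V\times V}=2r.
\]
\end{theorem}

\begin{proof}
Let $x,y$ be coordinates on $\GG_m^2$. Choose $V$, with its toric log structure, so that the characters $x$, $y$ and $xy^k$ for $k\in\{1,r,r+1\}$ extend to morphisms $V\to\PP^1$. Give the markings the contact orders $0,0,(1,0),(-1,0)$. The log tangent bundle of $V$ is trivial and the genus is zero, so $X\to\Log\mathfrak M_{0,4}$ is smooth and unobstructed. We may therefore take $\cX=X$. The interior of $X$ is $\GG_m^2\times M_{0,4}$, where $(\lambda,\mu,t)$ is the map $z\mapsto(\lambda z,\mu)$.

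Consider
\[
\phi_k=(xy^k\circ ev_1,\ x\circ ev_2):X\to\PP^1\times\PP^1,\qquad a_k=\phi_k^*[\OO_{(1,1)}].
\]
On the interior, $\phi_k=(\lambda\mu^k,\lambda t)$. The torus acts on $X$ over $B$, and $\phi_k$ is equivariant through an isogeny. So if $F_k$ is the fiber over $(1,1)$, the action map $\GG_m^2\times F_k\to X$ is \'etale. It follows that $F_k$ is a normal proper DM curve in which the interior $\{t=\mu^k,\ \lambda=t^{-1}\}$ is dense. It also follows that $\OO_X\fl\alpha$ is flat over a neighborhood of $(1,1)$ and restricts to $\OO_{F_k}\fl\alpha$. The coarse space of $F_k$ is the $\mu$-line, mapping to $B$ by $t=\mu^k$, and $\OO_{F_k}\fl\alpha$ pushes forward to the corresponding rounded divisor on it. Hence
\[
I_\emptyset(a_k)=[\OO]+(k-1)[\OO(-1)].
\]
For a single edge of weight $\alpha$, the class $I_\alpha(a_k)$ is an integer at each boundary point. It is $\fl{k\alpha}$ at $t=0,\infty$ and $k\fl\alpha$ at $t=1$.

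The class $b=a_1\otimes(y\circ ev_1)^*[\OO_2]$ cuts out the reduced interior point $\mu=2$ of $F_1$. So $I_\emptyset(b)=[\OO]-[\OO(-1)]$, and its classes with an edge vanish. The class
\[
a=a_{r+1}-a_r-a_1+b
\]
is pulled back from $K^\circ(V)^{\otimes4}$. We have $I_\emptyset(a)=0$, and $I_\alpha(a)$ vanishes at $t=1$. At $t=0$ and $t=\infty$ it equals
\[
e(\alpha)=\fl{(r+1)\alpha}-\fl{r\alpha}-\fl\alpha,
\]
the indicator function of $\bigcup_{j=1}^r[\frac j{r+1},\frac jr)$.

Each of these half-open intervals has measure zero and lies in $(\frac{j-1}r,\frac jr)$, where $[\sqrt[r]B]_{1-\alpha}$ is constant. Formula \eqref{e:blowup} gives $I_{\sqrt[r]B}(a)=0$. On the other hand, $e(1-\alpha)$ is the indicator function of $\bigcup_{j=1}^r(\frac{j-1}r,\frac j{r+1}]$. So $e(\alpha)e(1-\alpha)$ is that of the $r$ points $\frac j{r+1}$, and Theorem~\ref{thm:product} gives
\[
\langle a\boxtimes a;1\rangle^{V\times V}=0+2\int_{(0,1)}e(\alpha)e(1-\alpha)\,d\chi=2r.\qedhere
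\]
\end{proof}

The insertions $a$ and $0$ have the same class in $\HHl(\sqrt[r]B)$, yet their squares have different invariants. So no rule, bilinear or not, recovers the invariants of a product from these classes of its factors.

\end{document}
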